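# Posted Prices with a Deadline: When Is the Reserve Price Abandoned?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller without commitment power posts prices to $n$ strategic buyers over $T$ periods. For uniform values, Hörner and Samuelson (2011) show that as $T$ grows she runs a Dutch auction with no reserve price if $n\ge6$, and earns more if $n\le5$. We establish both regimes for general distributions. For every positive, continuously differentiable density and sufficiently many buyers, every symmetric equilibrium converges to the Dutch auction, with a revenue shortfall of order exactly $1/T^2$. The number of buyers needed is linear in the curvature of the distribution for nonincreasing densities, which is the best possible order, and nearly linear otherwise. With at most five buyers, some equilibria beat the Dutch auction in the limit whenever the density is positive and finite at zero. Near the uniform distribution, the critical number is exactly six.

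**Keywords:** dynamic pricing, limited commitment, deadline, Dutch auction.

**JEL Classification Codes:** D42, D44, D82.

## 1 Introduction

Perishable goods such as tickets and hotel rooms are marked down as a deadline approaches, and the seller can seldom promise where the markdowns will stop. Hörner and Samuelson (2011) identify the trade-off she faces. Many small price cuts sort the buyers finely, but they leave her so pessimistic that her last price is close to zero. A few large cuts at the end preserve an effective reserve price, but they pool buyers with different values. With uniform values, sorting wins if and only if there are at least six buyers. That analysis exploits the fact that a truncated uniform distribution is again uniform. This paper shows what survives without this property.

In the model, a seller has one item and posts a price in each of $T$ periods. Buyers with independent private values decide when to accept. High types accept early, so each rejection truncates the seller's belief. For a general distribution, every truncation leads to a different game. A price may then be consistent with several responses, and equilibrium cutoffs need not vary continuously with the belief.

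Our main result is that enough competition forces the Dutch outcome in every symmetric equilibrium (Theorem 1). For a nonincreasing density with curvature at most $K$, where $K\ge1$, it suffices to have $700K$ buyers. Other densities require at most an extra logarithmic factor. The constant is not optimized, but the linear order cannot be improved (Example 2). In the opposite direction, five buyers are never enough if the density is positive and finite at zero (Theorem 2). Six is the exact threshold for all distributions of small curvature (Theorem 3).

The proof does not solve for the equilibrium. We track the seller's revenue shortfall relative to the Dutch auction and the rent she has removed from the highest remaining type. She could beat the auction only by removing rent at the bottom of the distribution and sorting very finely above. Fine sorting, however, uses up periods that she would rather spend on lower types. We express this tension as a pair of inequalities that every continuation equilibrium inherits from its successors.

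The closest work is Hörner and Samuelson (2011). The model, the device of choosing cutoffs and recovering prices from indifference, and the threshold of six for uniform values are theirs. Chen (2012) studies the procurement counterpart and finds that the price path either rises steadily or stays flat and jumps at the end. The comparison with the no-reserve auction is familiar from these papers. To our knowledge, no earlier result bounds the number of buyers that forces the Dutch outcome for a general distribution, or does so for all symmetric equilibria. Dilmé and Li (2019) study pricing before a deadline with arriving buyers and two types.

The paper also relates to auctions with limited commitment. McAfee and Vincent (1997) and Liu, Mierendorff, Shi and Zhong (2019) consider a seller who holds auctions over an infinite horizon with discounting. The latter show that the efficient auction is optimal once the number of buyers passes a cutoff. Our seller cannot sort buyers within a period, and her commitment power comes from the deadline. Alaei, Makhdoumi, Malekian and Niazadeh (2022) study finitely many price levels under full commitment. Quadratic losses from coarse sorting appear in Wilson (1989) and Blumrosen, Nisan and Segal (2007).

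Section 2 describes the game. Section 3 gives two examples and the results, and Section 4 concludes. Proofs are collected in Appendix A.

## 2 Model

A seller has one item, which is worthless to her. There are $n\ge2$ buyers. Their values are drawn independently from a continuous, strictly increasing distribution function $F$ on $[0,1]$ with $F(0)=0$. We index a buyer by his quantile $u$, so his value is $v(u):=F^{-1}(u)$.

There are $T$ periods and no discounting, so a larger $T$ means more frequent offers. Each period begins with a public random signal that is unrelated to values. The seller then posts a price $p\ge0$, and the buyers simultaneously accept or reject. If anyone accepts, one acceptor is chosen uniformly at random, pays $p$ and receives the item. Otherwise play continues until the deadline. The signal is used only to prove existence, and our results on all equilibria include those that ignore it.

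**Assumption 1 (Symmetry).** An *equilibrium* is a perfect Bayesian equilibrium in which all buyers use the same strategy. Beliefs are common and independent across buyers, and the seller's own actions do not affect them. Strategies may be mixed and may depend on the whole public history.

Our benchmark is the Dutch auction with no reserve price. Its revenue $R^D$ is the expected second-highest value. A buyer with quantile $u$ stops the clock at
$$\beta(u):=v(u)-U^D(u)/u^{n-1},\qquad\text{where } U^D(u):=\int_0^u x^{n-1}\,dv(x).$$

**Definition 1.** The market $(F,n)$ has the *Dutch limit* if the following hold.

1. There are $c_1,c_2>0$ such that, for all large $T$, the revenue $R$ of every equilibrium satisfies $c_1/T^2\le R^D-R\le c_2/T^2$.
2. Along every sequence of equilibria with $T\to\infty$, the highest-value buyer wins with probability tending to one, and the price converges in probability to his Dutch bid.

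We call $F$ *smooth* if it has a positive, continuously differentiable density $f$ on $(0,1]$. Its *curvature* and *elasticity* are
$$K(F):=\sup_w\frac{F(w)|f'(w)|}{f(w)^2}=\sup_u\frac{u|v''(u)|}{v'(u)},\qquad M(F):=\sup_w\frac{wf(w)}{F(w)}=\sup_u\frac{v(u)}{uv'(u)}.$$
Both are finite if $f$ is positive and continuously differentiable on $[0,1]$. They are also finite for power distributions.

## 3 Examples and Equilibrium Analysis

### 3.1 Two Examples

The first example recalls the known case.

**Example 1.** Values are uniform on $[0,1]$.

With two buyers, a single price at the deadline earns $0.385$, while the Dutch auction earns $1/3$. The seller can always wait for the deadline, so she beats the auction for every $T$. With six buyers, one, two and three periods earn $0.620$, $0.680$ and $0.696$. These revenues approach $R^D=5/7$ from below.

The second example shows that no fixed number of buyers suffices for all distributions.

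**Example 2.** $F(w)=w^{1/k}$ with $k\ge2$, and $n\le k$.

The density is decreasing and $K(F)=k-1$. Suppose the seller waits until the last period and posts $v(a)$, where $a^n=k/(n+k)$. By Bernoulli's inequality, $(1+n/k)^{1-k/n}\ge n/k$, so she earns
$$\frac n{n+k}\Big(1+\frac nk\Big)^{-k/n}\ge\Big(\frac n{n+k}\Big)^2>\frac{n(n-1)}{(n+k)(n+k-1)}=R^D.$$
Thus the Dutch limit fails whenever $n\le K(F)+1$.

### 3.2 Equilibrium Analysis

We will see that a history is associated with a *state* $(t,b)$: there are $t$ periods left and all quantiles are known to be below $b$. We multiply the seller's conditional payoff by $b^n$ and a buyer's by $b^{n-1}$. For $a\le b$, define
$$Q(a,b):=\frac1n\sum_{i=0}^{n-1}a^ib^{n-1-i},\qquad h(u,b):=b^n-u^n-nu^{n-1}(b-u).$$
Here $Q(a,b)$ is an acceptor's chance of winning when the types in $(a,b]$ accept, and $n(b-a)Q(a,b)=b^n-a^n$. The function $h(u,b)$ is the probability that all quantiles are below $b$ and at least two exceed $u$. Let
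$$\begin{gathered}L(a,b):=\int_a^b h(u,b)\,dv(u),\qquad \kappa(a,b):=n\int_a^b\big(u^{n-1}-Q(a,b)\big)\,dv(u),\\ P(a,b):=v(a)-\frac{U^D(a)}{Q(a,b)}.\end{gathered}\tag{1}$$
We call $L(a,b)$ the *pooling loss* of the interval $(a,b]$. The Dutch auction at state $b$ earns $R^D(b)=L(0,b)$.

We attach three numbers to a continuation equilibrium at $(t,b)$.

- The *shortfall* is $y:=R^D(b)-R$, where $R$ is the seller's revenue.
- The *rent reduction* is $z:=n(U^D(b)-U)$, where $U$ is the best-response payoff of type $b$.
- The *total pooling loss* $\ell$ is the expected sum of $L$ over the $t+1$ intervals into which the remaining cutoffs divide $[0,b]$.

At $t=0$ we have $y=\ell=L(0,b)$ and $z=nU^D(b)$. At $b=0$ we set all three to zero.

**Lemma 1 (Cutoffs).** *Consider an equilibrium at state $(t,b)$ with $b>0$. After any price $p$, there is a cutoff $a\le b$ such that types above $a$ accept and types below $a$ reject. If $(y',z',\ell')$ describes the continuation at $(t-1,a)$, then*
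$$p\ge P(a,b)+\frac{z'}{nQ(a,b)},\quad\text{with equality if } a<b.\tag{2}$$
*The triple that results from this price is*
$$\big(\,y'-(b-a)z'+L(a,b),\ \ z'+\kappa(a,b),\ \ \ell'+L(a,b)\,\big),\tag{3}$$
*and $(y,z,\ell)$ is the expectation of (3) over the signal and the equilibrium price.*

Equation (3) contains the seller's trade-off. Pooling costs her $L(a,b)$, while the rent reduction $z'$ is collected from all types in $(a,b]$. If she had no way to affect rents, her smallest shortfall would be
$$\Lambda_0(b):=L(0,b),\qquad \Lambda_t(b):=\min_{a\le b}\{\Lambda_{t-1}(a)+L(a,b)\}.\tag{4}$$
This is the least total pooling loss of a partition of $[0,b]$ into $t+1$ intervals. In particular, $\ell\ge\Lambda_t(b)$.

One natural class of equilibria lets the seller choose among the responses allowed by (2). Set $Y_0(b):=L(0,b)$ and $Z_0(b):=\{nU^D(b)\}$, and let
$$Y_t(b):=\min_{a\le b,\ z'\in Z_{t-1}(a)}\{Y_{t-1}(a)-(b-a)z'+L(a,b)\}.\tag{5}$$
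Let $Z_t(b)$ be the convex hull of the values of $z'+\kappa(a,b)$ at the minimizers. An equilibrium is *seller-led* if $y=Y_t(b)$ and $z\in Z_t(b)$ at every history with state $(t,b)$.

**Proposition 1 (Existence).** *For every $F$ and $n$, a seller-led equilibrium exists from every state.*

The next result shows that an advantage over the auction in any truncated market, however small, carries over to the whole market.

**Proposition 2 (Inherited Advantage).** *For every $F$ and $n$, the revenue of a seller-led equilibrium is nondecreasing in $T$. Its limit is*
$$R^D+\sup_{t,b}\,\{-Y_t(b)\}\ \ge\ R^D.$$

### 3.3 The Critical Number of Buyers

We begin with large markets.

**Theorem 1 (Many Buyers).** *Let $F$ be smooth, and let $K\ge\max\{1,K(F)\}$ and $M\ge\max\{1,M(F)\}$ be finite. Suppose that $n\ge700K$, and that either $f$ is nonincreasing or $n\ge14K\ln(nM)$. Then $(F,n)$ has the Dutch limit. Moreover, for every $T$, the revenue of every equilibrium satisfies*
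$$\tfrac13\Lambda_T(1)\le R^D-R\le4\Lambda_T(1).$$

The logarithmic condition follows from $n\ge700K$ unless $nM>e^{50}$. Together with Example 2, the theorem shows that the worst-case critical number of buyers for nonincreasing densities is of order exactly $K$.

The proof shows that every continuation equilibrium satisfies
$$\Lambda_t(b)+\ell+\frac{b|z|}{K}\ \le\ 6y\ \le\ 24\Lambda_t(b).\tag{6}$$
The two inequalities support each other. The right one says that the seller can secure a small shortfall, and together they cap the rent reduction. With this cap, pooling a narrow interval lets her collect only a small amount of rent. The same period would have lowered $\Lambda$ by more had she used it for a wider interval, and this preserves the left inequality. The cap also limits how much buyers can hope to gain by waiting. A small discount therefore compels them to accept, which preserves the right inequality.

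Small markets behave differently, regardless of the shape of $F$ away from zero.

**Theorem 2 (Few Buyers).** *Suppose that $n\le5$ and that $F$ has a positive, finite derivative at zero. Then the limit revenue of seller-led equilibria strictly exceeds $R^D$.*

The reason is that a sufficiently pessimistic seller faces a nearly uniform market, and Proposition 2 transmits her advantage there to the original market. Finally, the gap between the two theorems closes when curvature is small.

**Theorem 3 (Exact Threshold).** *There is $K_0>0$ such that the following holds for every smooth $F$ with $K(F)\le K_0$. If $n\ge6$, then $(F,n)$ has the Dutch limit. If $n\le5$, there is $c>0$ such that, for all large $T$, every equilibrium earns at least $R^D+c$.*

## 4 Conclusion

This paper shows that the two regimes of posted pricing before a deadline do not depend on uniform values. With enough buyers, the seller gives up the reserve price in every symmetric equilibrium and approaches the auction revenue from below. With five or fewer, she can do better under a mild condition at zero. Curvature governs how many buyers are enough in the worst case. We have not determined the exact threshold for a given distribution of large curvature, and we have not considered asymmetric equilibria.

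## Appendix A: Proofs

Two elementary bounds are used throughout. A union bound gives $h(u,b)\le n^2b^{n-2}(b-u)^2$. Integrating, and then dividing $[0,b]$ into equal intervals, gives
$$L(a,b)\le n^2b^{n-2}(b-a)^2\big(v(b)-v(a)\big),\qquad \Lambda_t(b)\le\frac{n^2b^nv(b)}{(t+1)^2}.\tag{A1}$$

**Proof of Lemma 1.** Let $a$ be the mass of types in $[0,b]$ who reject. An acceptor wins with scaled probability $Q(a,b)$. A rejector wins with scaled probability at most $a^{n-1}$, whatever he does later. If $a<b$, then $Q(a,b)>a^{n-1}$, so the gain from accepting is strictly increasing in value. Hence the rejectors form the interval $[0,a]$, up to a null set.

Let $U'=U^D(a)-z'/n$ be the continuation payoff of type $a$. Best-response payoffs are continuous in value. So $Q(a,b)(v(a)-p)=U'$ if $0<a<b$, and $Q(a,b)(v(a)-p)\le U'$ if $a=b$. If $a=0$, then $p=0$. This proves (2). In each case type $b$ obtains $U'+Q(a,b)(v(b)-v(a))$, which gives the second entry of (3). The third entry holds by definition.

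For $u\le a$ we have $h(u,b)-h(u,a)=b^n-a^n-nu^{n-1}(b-a)$. Integration yields
$$R^D(b)-R^D(a)=L(a,b)+(b^n-a^n)P(a,b).\tag{A2}$$
The shortfall after price $p$ is
$$y'+R^D(b)-R^D(a)-p(b^n-a^n).\tag{A3}$$
Substituting (2) and (A2) gives the first entry of (3). ∎

**Proof of Proposition 1.** We use backward induction with convexified continuations, in the manner of Fudenberg, Levine and Tirole (1985).

Suppose that $Y_{t-1}$ is continuous and that $Z_{t-1}$ has a compact graph and nonempty interval values. Suppose also that $0\le U^D(a)-z'/n\le a^{n-1}v(a)$ for $z'\in Z_{t-1}(a)$. By compactness, the minimum in (5) is attained and $Y_t$ is lower semicontinuous. If a minimizer at $b$ has $a<b$, it remains feasible near $b$. If it has $a=b$, then $Y_t(b)=Y_{t-1}(b)$, while $Y_t\le Y_{t-1}$ everywhere. In both cases $Y_t$ is upper semicontinuous at $b$. Hence $Y_t$ is continuous, and $Z_t$ has a compact graph and nonempty interval values. The payoff bounds carry over because type $b$ obtains $U'+Q(a,b)(v(b)-v(a))$.

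Fix $b>0$. The correspondence
$$a\mapsto\{P(a,b)+z'/(nQ(a,b)):z'\in Z_{t-1}(a)\}$$
has a compact graph and nonnegative interval values, and it equals $\{0\}$ at $a=0$. Its range is therefore an interval containing zero. Any price $p\ge0$ either lies in this range or exceeds all values at $a=b$. So every price admits a pair $(a,z')$ satisfying (2).

To implement $z\in Z_t(b)$, write it as an average of the two endpoints of $Z_t(b)$, and let the signal select the corresponding minimizer $(a,z')$. The seller posts the price that gives equality in (2), buyers use cutoff $a$, and the continuation implements $z'$. After any other price, use any pair satisfying (2). All selections can be taken Borel because the graphs are closed. Buyers optimize by (2) and single crossing. By (3) and (5), no price gives a shortfall below $Y_t(b)$. At state $b=0$, let the seller believe that all values are zero and post zero. ∎

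**Proof of Proposition 2.** Since $a=b$ is feasible in (5), $Y_t$ decreases to a limit $Y_\infty\ge-1$. Write $e(x,b):=n^2(b-x)^2|v(b)-v(x)|$.

**Step 1: A supporting inequality.** We claim that for $x\le b$ and $z\in Z_t(b)$,
$$Y_t(x)\le Y_t(b)+(b-x)z+e(x,b).\tag{A4}$$
For $t=0$ this holds because $Y_0$ is increasing and $z\ge0$. For $t\ge1$, linearity in $z$ lets us assume that $z=z'+\kappa(a,b)$ for a minimizer $(a,z')$. Then
$$Y_t(b)+(b-x)z=Y_{t-1}(a)+(a-x)z'+L(a,b)+(b-x)\kappa(a,b).$$

If $x\ge a$, the pair $(a,z')$ is feasible at $x$. It suffices to show that $L(a,b)-L(a,x)+(b-x)\kappa(a,b)\ge0$. Write this as an integral against $dv(u)$. On $[a,x]$ the integrand is $n(b-x)(Q(x,b)-Q(a,b))\ge0$. On $[x,b]$ it is at least $x^n-u^n+nu^{n-1}(u-x)\ge0$.

If $x<a$, the induction hypothesis gives
$$Y_t(x)\le Y_{t-1}(x)\le Y_{t-1}(a)+(a-x)z'+e(x,a).$$
Also $|\kappa(a,b)|\le n^2(b-a)(v(b)-v(a))$, so $e(x,a)+(b-x)|\kappa(a,b)|\le e(x,b)$. This proves (A4).

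**Step 2: The limit.** For $x\ge b$ and $z\in Z_t(b)$, (5) and (A1) give $Y_{t+1}(x)\le Y_t(b)-(x-b)z+e(x,b)$. For each $b$, let $z(b)$ be a limit point of a sequence $z_t\in Z_t(b)$. Then for all $x$ and $b$,
$$Y_\infty(x)\le Y_\infty(b)-(x-b)z(b)+e(x,b).\tag{A5}$$
Adding (A5) to the same inequality with $x$ and $b$ exchanged gives, for $b<x$,
$$z(x)-z(b)\ge-2n^2(x-b)\big(v(x)-v(b)\big).$$
Summing over finer and finer partitions shows that $z(\cdot)$ is nondecreasing, so $z(b)\ge z(0)=0$. Then (A5) gives $Y_\infty(x)-Y_\infty(b)\le e(x,b)$ for $b<x$. The same summation shows that $Y_\infty$ is nonincreasing. Hence $Y_\infty(1)=\inf_{t,b}Y_t(b)\le Y_0(0)=0$. ∎

**Proof of Theorem 1.** We first establish three lemmas, which are also used for Theorem 3. The first describes what the seller can secure however the buyers coordinate.

**Lemma 2.** *Fix $(t,b)$ with $b>0$, a number $\pi\ge0$ and a function $g\ge0$. Suppose that for every $x\le b$, every continuation equilibrium at $(t-1,x)$ has $y'\le g(x)$ and $z'\ge-nQ(x,b)\pi$. Then every equilibrium at $(t,b)$ satisfies, for each $a\le b$,*
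$$y\le L(a,b)+\sup_{x\le a}\{g(x)+\pi(b^n-x^n)\}.$$

*Proof.* Since $P(x,b)=\int_0^x(1-u^{n-1}/Q(x,b))\,dv(u)$, the function $P$ is strictly increasing in $x$ and nondecreasing in $b$. Put $p:=P(a,b)-\pi$. We have $dR^D(u)=\beta(u)\,d(u^n)$, and $\beta(u)=P(u,u)\le P(a,b)$ for $u\le a$. Together with (A2), this gives
$$R^D(b)-R^D(x)-p(b^n-x^n)\le L(a,b)+\pi(b^n-x^n)\quad\text{for }x\le a.$$
If $p<0$, take $x=0$ and use $y\le R^D(b)$. If $p\ge0$, let the seller post $p$. By (2), a cutoff $x>a$ would require $p\ge P(x,b)-\pi>p$. So the cutoff is at most $a$, and (A3) gives the bound. ∎

For the next lemma, let $F$ be smooth with $K(F)\le K\le n/2$. Define $\varepsilon:=(K+1)/n$ and $W(b):=b^{n+1}v'(b)/n$. The *width* of $(a,b]$ is $s:=n\ln(b/a)$. We write $b[\sigma]:=be^{-\sigma/n}$, so that $a=b[s]$.

**Lemma 3.** *The following hold.*

*(i) $L(a,b)=W(b)\int_0^sH(\sigma)\omega(\sigma)\,d\sigma$ and $b^n(v(b)-v(a))=W(b)\int_0^s\omega(\sigma)\,d\sigma$, where $\omega(0)=1$ and $|(\ln\omega)'|\le\varepsilon$. The function $H$ is increasing, $H(\sigma)/\sigma^2$ is decreasing, and*
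$$(1-1/n)\big(1-(1+\sigma)e^{-\sigma}\big)\le H(\sigma)\le1.$$

*(ii) For $\lambda\in(0,1]$, we have $\lambda^{n+1+K}\Lambda_t(b)\le\Lambda_t(\lambda b)\le\lambda^{n+1-K}\Lambda_t(b)$. The same holds for $W$.*

*(iii) For $k\ge1$, we have $L(b[ks],b)\le k^3e^{\varepsilon(k-1)s}L(a,b)$.*

*(iv) $b|\kappa(a,b)|\le K\min\{\tfrac12e^{2\varepsilon s}L(a,b),\ b^n(v(b)-v(a))\}$.*

*(v) If $x|z'|\le\theta\Lambda_{t-1}(x)$ at every state $(t-1,x)$, then the condition on $z'$ in Lemma 2 holds with $\pi b^n=\theta\Lambda_{t-1}(b)/n$.*

*Proof.* The curvature bound gives $\lambda^K\le v'(\lambda u)/v'(u)\le\lambda^{-K}$.

(i) Substitute $u=b[\sigma]$, and set $\omega:=uv'(u)/(bv'(b))$ and $H:=h(u,b)/b^n$. Then $H$ is the distribution function of the second smallest of $n$ independent exponential variables with mean $n$. That variable is a sum of independent exponentials with rates $1$ and $1-1/n$. Hence
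$$H(\sigma)=\sigma^2(1-1/n)\iint_{\alpha,\alpha'\ge0,\ \alpha+\alpha'\le1}e^{-\sigma(\alpha+(1-1/n)\alpha')}\,d\alpha\,d\alpha',$$
and the stated properties follow.

(ii) We have $L(\lambda a,\lambda b)=\lambda^{n+1}\int_a^bh(u,b)v'(\lambda u)\,du$. Apply this to each interval of a partition. The claim for $W$ is immediate.

(iii) Substitute $k\sigma$ for $\sigma$ in (i). Then use $H(k\sigma)\le k^2H(\sigma)$ and $\omega(k\sigma)\le e^{\varepsilon(k-1)\sigma}\omega(\sigma)$.

(iv) By continuity we may assume $a>0$. Let $\Phi(u)\ge0$ be the chord of $u^n$ over $[a,b]$ minus $u^n$. Integration by parts gives $\kappa(a,b)=\int_a^b\Phi v''\,du$. So
$$b|\kappa(a,b)|\le K\int_a^b\Phi(u)\frac bu\,v'(u)\,du.$$
The second bound follows from $\Phi(u)\le b^{n-1}u$. For the first, note that $(b/u)v'(u)\le e^{\varepsilon s}v'(b)$ and $v'(u)\ge e^{-\varepsilon s}v'(b)$ on $[a,b]$, and that
$$\int_a^bh(u,b)\,du=(b-a)(a^n+b^n)-2\int_a^bu^n\,du=2\int_a^b\Phi(u)\,du.$$

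(v) By the inequality of arithmetic and geometric means, $Q(x,b)\ge b^{n-1}(x/b)^{(n-1)/2}\ge b^{n-1}(x/b)^{n-K}$. By (ii), $|z'|\le\theta(x/b)^{n-K}\Lambda_{t-1}(b)/b$. ∎

**Lemma 4.** *Let $F$ be smooth. Suppose there are $C$ and $t_0$ such that every continuation equilibrium at $(t,b)$ with $t\ge t_0$ has $y\ge\Lambda_t(b)/C$ and $\max\{y,\ell,b|z|\}\le C\Lambda_t(b)$. Then $(F,n)$ has the Dutch limit.*

*Proof.* On $[1/2,1]$ the derivative $v'$ is bounded away from zero, so $L(a,b)\ge c(b-a)^3$ there for some $c>0$. Restricting a partition to $[1/2,1]$ and using convexity gives $\Lambda_T(1)\ge c/(8(T+1)^2)$. With (A1), this proves part 1 of Definition 1.

The cutoffs that the seller induces as long as nobody accepts form a random partition of $[0,1]$ that is independent of values. By compactness, $L$ is bounded away from zero on intervals of length at least $\delta$, for each $\delta>0$. Since $\ell\to0$, the mesh of the partition tends to zero in probability. So with probability tending to one, the highest quantile is alone in an interval $(a,b]$ other than the bottom one, and its owner wins.

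If $t$ periods remain after that offer, then $t+1\ge a/\text{mesh}$, so $t\to\infty$ in probability. By (2) and (A1), once $t\ge t_0$ the price differs from $P(a,b)$ by at most $C\Lambda_t(a)/(na^n)\le Cn/(t+1)^2$. Finally, $\beta(a)\le P(a,b)\le\beta(b)$ and $\beta$ is continuous. ∎

By Lemma 4 and the inequality $\ell\ge\Lambda_t(b)$, Theorem 1 follows from (6). We prove (6) by induction on $t$. Note that $\varepsilon<0.003$. We abbreviate $L(a,b)$ to $L$.

**Step 1: Numerical bounds.** Lemma 3(i) gives $H(3)\ge0.79$ and
$$\int_0^3H\omega\ge(1-1/n)(1+5e^{-3})e^{-3\varepsilon}\ge1.2.$$
Also $\int_0^3\omega\le3.6$, so $\int_0^s\omega\le3\int_0^sH\omega$ for $s\ge3$. Parts (i), (iii) and (iv) of Lemma 3 now yield
$$s\le3:\qquad b|\kappa(a,b)|\le KL,\qquad L(b[3s/2],b)\le4L;\tag{A6}$$
$$s>3:\qquad b|\kappa(a,b)|\le3KL,\qquad L\ge1.2\,W(b).\tag{A7}$$
Buyers' payoffs are nonnegative, and $v'(u)\le(x/u)^Kv'(x)$ for $u\le x$. So at any state with upper quantile $x$,
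$$xz\le nxU^D(x)\le nW(x)/(1-\varepsilon).\tag{A8}$$

**Step 2: The base case.** At $t=0$ we have $z\ge0$ and
$$y=\ell=\Lambda_0(b)\ge0.79\,W(b)\int_3^\infty e^{-\varepsilon\sigma}d\sigma\ge0.78\,W(b)/\varepsilon.$$
Since $n\varepsilon\le2K$, (A8) gives $bz\le3Ky$. So (6) holds.

**Step 3: The left inequality.** Assume (6) for $t-1$. The left inequality is preserved under averaging, so it suffices to check it for each triple (3). Writing $(y,z,\ell)$ for that triple and using $K\ge1$,
$$6y-\ell-\frac{b|z|}K\ \ge\ \Lambda_{t-1}(a)+5L-\frac{b|\kappa(a,b)|}K-7(b-a)\max\{z',0\}.\tag{A9}$$

Suppose $s\le3$. By (6), $a|z'|\le24K\Lambda_{t-1}(a)$. Also $(b-a)/a\le1.01\,s/n$. As $n\ge700K$, the amount subtracted in the last term of (A9) is at most $(s/4)\Lambda_{t-1}(a)$. We have $e^{-(1-\varepsilon)s/2}\le1-s/4$ on $[0,3]$. By (A6) and Lemma 3(ii), the right side of (A9) is therefore at least
$$(1-s/4)\Lambda_{t-1}(a)+4L\ \ge\ \Lambda_{t-1}(b[3s/2])+L(b[3s/2],b)\ \ge\ \Lambda_t(b).$$

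Suppose $s>3$. If $a=0$, then $z'=0$. Otherwise (A8) and Lemma 3(ii) give
$$(b-a)z'\le\frac{n(e^{s/n}-1)W(a)}{1-\varepsilon}\le1.01\,se^{-0.99s}\,W(b)\le0.16\,W(b).$$
By (A7), the right side of (A9) is at least $\Lambda_{t-1}(a)+5L-3L-L\ge\Lambda_t(b)$.

**Step 4: The right inequality.** Now let $a$ attain the minimum in (4), and let $s$ be the width of $(a,b]$. We apply Lemma 2 with $g=4\Lambda_{t-1}$, which is nondecreasing.

If $t=1$, then $z'\ge0$. The same is true if $f$ is nonincreasing, because then $v$ is convex and $\kappa\ge0$. In these cases take $\pi=0$ to obtain $y\le4\Lambda_{t-1}(a)+L\le4\Lambda_t(b)$.

In the remaining case, $t\ge2$ and $n\ge14K\ln(nM)$. By Lemma 3(v) we may take $\pi b^n=(24K/n)\Lambda_{t-1}(b)$.

Suppose $s>3$. Put $m:=\ln(nM)$, so that $\varepsilon m\le1/7$. Then
$$L(0,b[m])\le e^{-m}b^nv(b)\le W(b),\qquad L(b[m],b)\le me^{1/7}W(b).$$
Hence $\Lambda_{t-1}(b)\le\Lambda_1(b)\le2mW(b)$, and $\pi b^n\le(48/14)W(b)\le3L$ by (A7). Lemma 2 gives $y\le4\Lambda_{t-1}(a)+4L=4\Lambda_t(b)$.

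Suppose $s\le3$. Apply Lemma 2 with $b[3s/2]$ in place of $a$. Consider $x=b[\sigma]$ with $\sigma\ge3s/2$, so that $\sigma-s\ge\sigma/3$. Lemma 3(ii) gives $\Lambda_{t-1}(x)\le e^{-0.33\sigma}\Lambda_{t-1}(a)$ and $\Lambda_{t-1}(b)\le21\Lambda_{t-1}(a)$. Therefore
$$g(x)+\pi(b^n-x^n)\le\big(4e^{-0.33\sigma}+0.72\min\{\sigma,1\}\big)\Lambda_{t-1}(a)\le4\Lambda_{t-1}(a).$$
By (A6), $y\le4L+4\Lambda_{t-1}(a)=4\Lambda_t(b)$. This completes the induction. ∎

**Proof of Theorem 2.** We need two facts about the uniform case $v(u)=u$, for which we write $\bar L$, $\bar P$ and $\bar\Lambda$. The recursion below and its threshold are due to Hörner and Samuelson (2011). We derive them in the form we need.

Let $\bar y_0:=(n-1)/(n+1)$ and $\bar z_0:=1$. As long as $\bar y_{t-1}\ge0$, define
$$O_t(a,b):=\bar y_{t-1}a^{n+1}-(b-a)\bar z_{t-1}a^n+\bar L(a,b).$$
Put $a=b/(1+\xi)$. The derivative of $O_t$ in $\xi$ has the sign of the left side minus the right side of
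$$\sum_{j\ge2}\binom nj\xi^j+n\bar z_{t-1}\xi=(n+1)\bar y_{t-1}+\bar z_{t-1}.\tag{A10}$$
So $O_t(\cdot,b)$ has a unique minimizer, given by the positive root $\xi_t$ of (A10). Set $\bar y_t:=\min_aO_t(a,1)$ and $\bar z_t:=\bar z_{t-1}(1+\xi_t)^{-n}$. The recursion stops at the first negative $\bar y_t$.

**Lemma 5.** *If $n\le5$, then $\bar y_t<0$ for some $t$. If $n\ge6$, then $\bar y_t>0$ for all $t$ and $\bar y_t/\bar z_t\to\infty$. In both cases $\bar\Lambda_t(1)-\bar z_t\le\bar y_t\le\bar\Lambda_t(1)$.*

*Proof.* The upper bound follows by induction from $\bar z_{t-1}\ge0$. The lower bound follows by induction from the identity
$$\bar y_t+\bar z_t=(\bar y_{t-1}+\bar z_{t-1})a^{n+1}+\bar L(a,1),$$
which holds at the minimizer for $b=1$.

Let $r_t:=\bar y_t/\bar z_t$. Write $r=r_{t-1}$, $\bar z=\bar z_{t-1}$, $\xi=\xi_t$ and $A=(n+1)r+1$. By (A10), $S:=\sum_{j\ge2}\binom nj\xi^j$ equals $\bar z(A-n\xi)$. Expanding $\bar L$ gives
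$$(1+\xi)(r_t-r)=\xi\Big(\frac{S'}{\bar z}-1-r\Big),\qquad S':=\sum_{j\ge2}\frac{j-1}{j+1}\binom nj\xi^j.\tag{A11}$$
If the recursion never stops, then $\sum_t\xi_t/(1+\xi_t)=\infty$. Otherwise $\xi_t\to0$ while $\bar z_t$ stays bounded away from zero, contradicting (A10).

Let $n\le5$. Comparing coefficients gives $S'\le(1/3+\xi/6)S$. If $0\le r\le2/3$, then $A\le2n$, and so $S'/\bar z<A/3$. Then (A11) gives $(1+\xi)(r_t-r)<\xi(r-2/3)$. Since $r_0\le2/3$, we have $r_1<2/3$. Each later step lowers $r$ by at least $(2/3-r_1)\xi/(1+\xi)$. So $r_t$ becomes negative.

Let $n\ge6$. Since $S'\ge S/3$ and $\binom n2\xi^2\le\bar zA$,
$$(1+\xi)(r_t-r)\ge\frac\xi3\Big[(n-2)r-2-\sqrt{\tfrac{2n}{n-1}\,\bar z\,\big((n+1)r+1\big)}\Big].$$
Where $(n-2)r>2$, the ratio of the square root to $(n-2)r-2$ is decreasing in $r$ and increasing in $\bar z$. So once the bracket is positive, it stays above a positive constant, and $r_t\to\infty$.

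It remains to find a time at which the bracket is positive. We have $\bar z_1=1/(n+1)$ and $r_1=n(1-(n+1)^{-1/n})-1$. For $n\ge7$, $r_1\ge7(1-8^{-1/7})-1>0.79$. The bracket at $(r_1,\bar z_1)$ is then at least $5r_1-2-\sqrt{(7/3)(r_1+1/8)}>0$. For $n=6$, (A10) and (A11) give the following values, rounded to four decimals.

| $t$ | $\xi_t$ | $r_t$ | $\bar z_t$ |
|---|---|---|---|
| 1 | 0.3831 | 0.6619 | 0.1429 |
| 2 | 0.1836 | 0.6662 | 0.0520 |
| 3 | 0.1206 | 0.6781 | 0.0262 |

Thus $r_3>0.67$ and $\bar z_3<0.027$. The bracket is positive because $0.68>\sqrt{2.4\cdot0.027\cdot5.69}$. ∎

**Lemma 6.** *Fix $n$ and a $t$ for which $\bar y_t$ is defined. As $\sup_u|v(u)-u|\to0$, we have $y-\bar y_tb^{n+1}\to0$ and $z-\bar z_tb^n\to0$, uniformly over $b$ and over all equilibria at $(t,b)$.*

*Proof.* Integration by parts shows that $L$, $U^D$ and $\kappa$ converge uniformly to their counterparts for uniform values, where $\kappa=0$. This settles $t=0$. Assume the claim for $t-1$. Since $|y|,|z|\le nv(b)$, it suffices to treat $b\ge\delta$ for a fixed $\delta>0$. Then $Q$ is bounded away from zero.

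By (2), a cutoff $x$ that follows price $p$ satisfies $p\ge\tilde P(x,b)+o(1)$, with equality if $x<b$, where
$$\tilde P(x,b):=\bar P(x,b)+\frac{\bar z_{t-1}x^n}{nQ(x,b)}.$$
This function is continuous and strictly increasing in $x$. Let $a^*=b/(1+\xi_t)<b$. Posting $\tilde P(a^*,b)$ induces a cutoff $a^*+o(1)$, so $y\le O_t(a^*,b)+o(1)$. On the other hand, (3) gives $y=\mathbb E\,O_t(a,b)+o(1)$ for the equilibrium cutoff $a$. As $a^*$ is the unique minimizer, $y=\bar y_tb^{n+1}+o(1)$ and $a-a^*\to0$ in probability. The second entry of (3) then gives $z=\bar z_tb^n+o(1)$. All errors are uniform by compactness. ∎

An equilibrium at $(t,b)$ becomes, after rescaling, an equilibrium at $(t,1)$ for the quantile function $v_b(u):=v(bu)/v(b)$. The rescaling divides $y$, $\ell$, $bz$ and $\Lambda_t(b)$ by $b^nv(b)$.

Under the hypothesis of Theorem 2, $v_b(u)\to u$ uniformly as $b\to0$. Choose $t$ with $\bar y_t<0$ by Lemma 5. Proposition 1 and Lemma 6 give $Y_t(b)<0$ for small $b>0$. Proposition 2 completes the proof. ∎

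**Proof of Theorem 3.** Let $K:=K(F)\le K_0\le1/2$. Then $M(F)\le2$, and $u^{1+K}\le v_b(u)\le u^{1-K}$ for every $b$. So $v_b(u)\to u$ as $K_0\to0$, uniformly in $u$, $b$ and $F$.

Let $n\le5$, and choose $t$ with $\bar y_t<0$. For small $K_0$, Lemma 6 shows that every equilibrium at $(t,1)$ has $y\le\bar y_t/2$. When $T\ge t$, the seller can reach this state by posting prices above one. This proves the second assertion.

Theorem 1 covers $n\ge700$. It therefore suffices to find a suitable $K_0$ for each fixed $n\ge6$. We choose $t_0$ and $\eta>0$ such that every continuation equilibrium with $t\ge t_0$ satisfies
$$\tfrac12\Lambda_t(b)+\eta\ell+100\,b|z|\ \le\ y\ \le\ \tfrac54\Lambda_t(b).\tag{A12}$$
Lemma 4 then gives the Dutch limit. All constants below depend only on $n$. We again write $L$ for $L(a,b)$ and $s$ for the width of $(a,b]$.

**Step 1: Constants and the base case.** Note that $\varepsilon\le1/4$. Choose $s_0>0$ so small that for $s\le s_0$,
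$$\begin{gathered}(5/4)^3e^{s/16}\le1.96,\qquad 1.07^3e^{s/16}\le5/4,\qquad e^{5s/4}\le2,\\ \tfrac12\big(1-e^{-(n+1/2)s/(4n)}\big)\ge0.76\,(e^{s/n}-1).\end{gathered}\tag{A13}$$
The last inequality is possible because $(n+1/2)/8>0.76$.

For $s>s_0$, Lemma 3(i) gives $L\ge c_nW(b)$ with $c_n>0$. Also $b^nv(b)\le2nW(b)$. These facts have two consequences. By Lemma 3(iv), $b|\kappa(a,b)|\le C_nKL$ for all $s$ and some constant $C_n$. By (A1), we can choose $t_0$ such that
$$\Lambda_t(b)\le L/10\quad\text{whenever } t\ge t_0\text{ and } s>s_0.\tag{A14}$$

Increase $t_0$ until $\bar y_{t_0}\ge1000\,\bar z_{t_0}$. Lemma 5 then gives $\bar y_{t_0}-100\,\bar z_{t_0}\ge0.89\,\bar\Lambda_{t_0}(1)$ and $\bar y_{t_0}\le\bar\Lambda_{t_0}(1)$. Set $\eta:=\min\{0.01,\bar\Lambda_{t_0}(1)/4\}$, and note that $\ell\le b^nv(b)$. Both inequalities in (A12) thus hold with slack for uniform values at $t_0$. By Lemma 6 applied to $v_b$, they hold at $t_0$ for every $b$ once $K_0$ is small. We also require $100\,C_nK_0\le0.01$.

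**Step 2: The left inequality.** Assume (A12) for $t-1\ge t_0$. Then $x|z'|\le0.0075\,\Lambda_{t-1}(x)$ at every state $(t-1,x)$. Each triple (3) satisfies
$$y-\eta\ell-100\,b|z|\ \ge\ \tfrac12\Lambda_{t-1}(a)+0.98L-101(b-a)|z'|.$$
For $a>0$, the amount subtracted in the last term is at most $0.76\,(e^{s/n}-1)\Lambda_{t-1}(a)$. For $a=0$ it is zero.

If $s\le s_0$, then (A13) and Lemma 3(ii)–(iii) show that the right side is at least
$$\tfrac12\big[\Lambda_{t-1}(b[5s/4])+L(b[5s/4],b)\big]\ge\tfrac12\Lambda_t(b).$$
If $s>s_0$, then Lemma 3(ii) and (A14) bound the subtracted amount by $\Lambda_{t-1}(b)\le L/10$. The right side is then at least $\frac12[\Lambda_{t-1}(a)+L]\ge\frac12\Lambda_t(b)$. Averaging gives the left inequality.

**Step 3: The right inequality.** Let $a$ attain the minimum in (4). By Lemma 3(v), we may apply Lemma 2 with $g=\frac54\Lambda_{t-1}$ and $\pi b^n=\Lambda_{t-1}(b)/800$.

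If $s>s_0$, then (A14) gives $y\le\frac54\Lambda_{t-1}(a)+1.1L\le\frac54\Lambda_t(b)$.

If $s\le s_0$, use $b[1.07s]$ in place of $a$ in Lemma 2. By Lemma 3(iii) and (A13), the pooling loss of $(b[1.07s],b]$ is at most $\frac54L$. For $x=b[\sigma]$ with $\sigma\ge1.07s$, we have $\sigma-s\ge0.065\sigma$. Lemma 3(ii) and (A13) then give
$$g(x)+\pi(b^n-x^n)\le\Big(\tfrac54e^{-0.065\sigma}+\frac{\min\{\sigma,1\}}{400}\Big)\Lambda_{t-1}(a)\le\tfrac54\Lambda_{t-1}(a).$$
Hence $y\le\frac54\Lambda_t(b)$, and (A12) holds for all $t\ge t_0$. ∎
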